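\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Gluing and Steklov eigenvalues]{An elementary proof of the gluing theorem for Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Fraser and Schoen that compact Riemannian manifolds can be glued along their boundaries with arbitrarily little effect on the boundary volume and on any finite part of the Steklov spectrum. The proof uses only the divergence theorem and the min-max principle. It leaves the given metrics unchanged and yields a lower bound which is uniform in the index of the eigenvalue. We then treat necks of any fixed shape and gluing at interior points.
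\end{abstract}

\maketitle

\section{Introduction}
In this paper we study the Steklov spectrum of manifolds joined by small necks. For a compact Riemannian manifold $M$ with boundary, this spectrum is the sequence $0=\sigma_0\leq\sigma_1\leq\cdots$ of numbers $\sigma$, repeated according to multiplicity, for which some nonzero harmonic function satisfies $\p u/\p\nu=\sigma u$ on $\p M$. Here $\nu$ is the outward unit normal. Throughout, the dimension is $n\geq2$. Manifolds may be disconnected, and every component has nonempty boundary.

In 2010 A. Girouard and I. Polterovich \cite{GP} showed that the Hersch--Payne--Schiffer bound for $\sigma_k$ is sharp, using chains of slightly overlapping disks. They also found that if two disks are joined instead by a passage of length $\e$ and width $\e^3$, then every eigenvalue tends to zero with $\e$ (see also \cite{BHM}). Thus a small neck can destroy the spectrum. A. Fraser and R. Schoen \cite[Theorem 1.1]{FS} proved that a suitable neck preserves it, for arbitrary manifolds in any dimension. In Section 2 we give a new proof of their theorem, in the following form.

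\begin{theorem}\label{thm:boundary}
Let $M=M_1\sqcup\cdots\sqcup M_s$, where the $M_i$ are compact $n$-dimensional Riemannian manifolds with nonempty boundary. For small $\e>0$ one can attach necks to $\p M$, joining $M_i$ to $M_{i+1}$ for each $i<s$, to obtain a smooth compact Riemannian manifold $M_\e$ with smooth boundary such that
\begin{equation}\label{eq:limits}
 \lim_{\e\to0}|\p M_\e|=|\p M|,\qquad
 \lim_{\e\to0}\sigma_k(M_\e)=\sigma_k(M)\quad\text{for all }k\geq0.
\end{equation}
Moreover, the metric of $M_\e$ restricts to the given metric on $M$, and
\begin{equation}\label{eq:lower}
 \sigma_k(M_\e)\geq\min\Big\{\frac{\sigma_k(M)}{1+C\e},\ \frac1{C\e}\Big\}
\end{equation}
with a constant $C$ independent of both $k$ and $\e$.
\end{theorem}

The assertion of \cite{FS} is \eqref{eq:limits}. The proof there first shows that eigenfunctions do not concentrate on the neck. This uses the volume minimizing property of a piece of catenoid, together with isoperimetric, Sobolev and weighted Poincar\'e inequalities. It then obtains limits of eigenfunctions from Schauder estimates, removes their singularities, and identifies them by induction on $k$. H. Hong \cite{H} followed a similar scheme for higher dimensional surgeries and for overlapping balls. General criteria for spectral convergence, which we do not use, can be found in \cite{FL} and \cite{GKL}.

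We need neither a non-concentration estimate nor limits of eigenfunctions. We choose a smooth neck which is short and wide, so that it covers up more boundary than it creates. One application of the divergence theorem to a linear vector field shows that this remains true when area is weighted by $u^2$, up to a small multiple of the energy of $u$ in the neck. The inequality \eqref{eq:lower} then follows by restricting functions from $M_\e$ to $M$.

The closest precedent we know for this choice is a construction of M. Karpukhin \cite[Section 4]{K}, who identifies two short boundary arcs of a surface. Such an identification only removes boundary, so it cannot lower the eigenvalues, but the resulting metric has conical points. Our neck retains this one-sided comparison, up to a small error, and is smooth in every dimension. Integrating $\operatorname{div}(u^2X)$ for a transverse vector field $X$ is a classical way to prove trace inequalities \cite[Section 1.5.1]{G}. The upper bound on $\sigma_k(M_\e)$ comes from the usual logarithmic cut-off, as it does in \cite{FS}.

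Section 3 contains two complements which are not needed for Theorem \ref{thm:boundary}. We first show, now using the standard trace theorems, that \eqref{eq:limits} holds for necks of any fixed shape. This includes the square and catenoidal shapes of \cite{FS}. We then give a short proof of the interior gluing theorem \cite[Theorem 1.2]{FS}, which we state as follows.

\begin{theorem}\label{thm:interior}
Let $M$ be as above, and let $B_\e$ be the union of the balls of radius $\e$ in fixed charts centered at finitely many interior points. Let $M_\e$ be any compact Riemannian $n$-manifold which contains $M\setminus B_\e$ with its given metric and has $\p M_\e=\p M$; for instance, a connected sum of $M_1,\ldots,M_s$ formed inside $B_{\e/2}$. Then $\sigma_k(M_\e)\to\sigma_k(M)$ as $\e\to0$, for all $k\geq0$.
\end{theorem}

\section{Continuity of Steklov eigenvalues under boundary gluing}

In this section we prove Theorem \ref{thm:boundary}.

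\subsection{Preliminaries}
The only spectral theory we use is the min-max principle (see for example \cite{CGGS}). For a compact Riemannian manifold $Y$ with smooth boundary,
\begin{equation}\label{eq:minmax}
 \sigma_k(Y)=\min_V\ \max_{0\neq u\in V}\ \frac{\int_Y|\nabla u|^2\,dv}{\int_{\p Y}u^2\,da}.
\end{equation}
Here $V$ ranges over the $(k+1)$-dimensional spaces of Lipschitz functions on $Y$ on which restriction to $\p Y$ is injective. The minimum is attained by the span $V_k(Y)$ of the first $k+1$ eigenfunctions. These are smooth up to the boundary and may be taken orthonormal in $L^2(\p Y)$.

\subsection{The neck and its trace inequality}
Write points of $\R^n$ as $y=(x,t)\in\R^{n-1}\times\R$, and put $r=|x|$. Let
\[
 \phi(r)=\exp\Big(1-\frac1{n+1-r}\Big)\ \text{ for }r<n+1,
 \qquad \phi(r)=0\ \text{ for }r\geq n+1.
\]
This function is smooth, $\phi(n)=1$, and $\phi'=-\phi/(n+1-r)^2$ for $r<n+1$. In particular $\phi>1$ for $r<n$, and $-\phi'\geq\phi$ for $r\geq n$. Define
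\[
 W=\{(x,t):\ t^2+\phi(r)\geq1\}.
\]
On the level set $t^2+\phi(r)=1$ we have
\begin{equation}\label{eq:profile}
 r\geq n\qquad\text{and}\qquad t^2+|\phi'(r)|\geq1.
\end{equation}
So the gradient of $t^2+\phi(r)$ does not vanish there, and $W$ has smooth boundary. The set $W$ consists of the two half spaces $\{|t|\geq1\}$ and the hourglass
\[
 T=W\cap\{|t|<1\}\subset\{r<n+1\}
\]
which joins them. The boundary of $T$ is made up of its side $\Sigma=\p W\cap\{|t|<1\}$ and the pair of disks $D=\{r\leq n+1,\ t=\pm1\}$.

\begin{lemma}\label{lem:neck}
Let $\e>0$ and let $u$ be smooth on the closure of $\e T$. Then, in the Euclidean metric,
\[
 \int_{\e\Sigma}u^2\,da\leq\int_{\e D}u^2\,da+4n\e\int_{\e T}|\nabla u|^2\,dv.
\]
\end{lemma}

\begin{proof}
By scaling we may take $\e=1$. The vector field $X=(x/n,-t)$ satisfies $\operatorname{div}X=-1/n$ and $|X|\leq2$ on $T$. Let $\nu$ be the outward unit normal of $T$. On $D$ we have $X\cdot\nu=-1$. On $\Sigma$ we have $\nu=\xi/|\xi|$, where $\xi=(bx/r,-2t)$ and $b=|\phi'(r)|$. By \eqref{eq:profile},
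\[
 X\cdot\xi\geq b+2t^2=\sqrt{b^2+4t^2(b+t^2)}\geq\sqrt{b^2+4t^2}=|\xi|,
\]
so $X\cdot\nu\geq1$ on $\Sigma$. We apply the divergence theorem to $u^2X$ on $T$. (The sharp edge of $T$ is harmless: integrate over $T\cap\{r<R\}$ and let $R\uparrow n+1$.) This gives
\begin{align*}
 \int_\Sigma u^2\,da-\int_Du^2\,da
 &\leq\int_T\Big(2u\,X\cdot\nabla u-\frac{u^2}n\Big)\,dv\\
 &\leq n\int_T(X\cdot\nabla u)^2\,dv\leq4n\int_T|\nabla u|^2\,dv.\qedhere
\end{align*}
\end{proof}

\subsection{Gluing construction}\label{sec:construction}
Let $g$ be the metric of $M$, and let $p_+,p_-$ be distinct points of $\p M$. Choose disjoint charts centered at $p_\pm$ with images the half balls $\{|y|<r_0,\ \pm t\geq0\}$, and let $g_\pm$ be the matrix of $g$ in these charts. After linear changes of coordinates we may assume that $g_\pm(0)$ is the identity. Extend $g_\pm$ to smooth metrics on a full neighborhood of the origin.

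For small $\e$, translate the two half balls by $(0,\pm\e)$ and insert $\e T$ between them. The union of these three sets is relatively open in $\e W$, and we use it as a chart. In this way $M\cup\e T$ becomes a smooth compact manifold with smooth boundary. Fix a smooth function $\theta:\R\to[0,1]$ equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$. The formula
\[
 g_\e(x,t)=\theta(t/\e)\,g_+(x,t-\e)+\big(1-\theta(t/\e)\big)\,g_-(x,t+\e)
\]
extends $g$ smoothly over $\e T$. On the closure of $\e T$ the matrix $g_\e$ differs from the identity by $O(\e)$.

Let $M_\e$ be the result of doing this for any fixed finite collection of disjoint pairs of boundary points, using disjoint charts. For Theorem \ref{thm:boundary} we take $s-1$ pairs, the $i$-th having one point on $\p M_i$ and one on $\p M_{i+1}$, so that $M_\e$ is a boundary connected sum of the $M_i$. Denote by $T_\e$, $\Sigma_\e$, $D_\e$ the unions of the copies of $\e T$, $\e\Sigma$, $\e D$. Up to a set of zero area,
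\begin{equation}\label{eq:bdry}
 \p M_\e=(\p M\setminus D_\e)\sqcup\Sigma_\e.
\end{equation}

Replacing the Euclidean metric by $g_\e$ changes each integral in Lemma \ref{lem:neck} by a factor $1+O(\e)$, uniformly in $u$. We sum over the necks and add $\int_{\p M\setminus D_\e}u^2\,da$ to both sides. This gives a constant $C$ such that, for all small $\e$ and all smooth $u$ on $M_\e$,
\begin{equation}\label{eq:key}
 \int_{\p M_\e}u^2\,da\leq(1+C\e)\int_{\p M}u^2\,da+C\e\int_{T_\e}|\nabla u|^2\,dv.
\end{equation}

\subsection{Proof of convergence of the eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
By \eqref{eq:bdry} we have $|\p M_\e|=|\p M|+O(\e^{n-1})$, which is the first limit in \eqref{eq:limits}.

We next prove \eqref{eq:lower}, with the constant $C$ of \eqref{eq:key}. Put $\sigma=\sigma_k(M_\e)$. There is nothing to prove unless $C\e\sigma<1$, so assume this. Let $u\in V_k(M_\e)$ satisfy $\int_{\p M_\e}u^2\,da=1$, and let $E=\int_{T_\e}|\nabla u|^2\,dv$. The total energy of $u$ is at most $\sigma$. Hence $E\leq\sigma$, and \eqref{eq:key} gives
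\[
 (1+C\e)\int_{\p M}u^2\,da\geq1-C\e E>0.
\]
In particular, restriction to $\p M$ is injective on $V_k(M_\e)$. Furthermore,
\[
 \int_M|\nabla u|^2\,dv\leq\sigma-E\leq\sigma(1-C\e E)\leq(1+C\e)\,\sigma\int_{\p M}u^2\,da.
\]
Using $V_k(M_\e)|_M$ as a test space in \eqref{eq:minmax}, we get $\sigma_k(M)\leq(1+C\e)\sigma$. This proves \eqref{eq:lower}, and therefore $\liminf_{\e\to0}\sigma_k(M_\e)\geq\sigma_k(M)$.

It remains to show that
\begin{equation}\label{eq:upper}
 \limsup_{\e\to0}\sigma_k(M_\e)\leq\sigma_k(M).
\end{equation}
For small $\rho>0$ define a Lipschitz function $\psi_\rho:M\to[0,1]$ as follows. In each of the original charts centered at the points $p_\pm$, set
\[
 \psi_\rho=0\ \text{ for }|y|\leq\rho^2,\qquad
 \psi_\rho=\frac{\log(|y|/\rho^2)}{\log(1/\rho)}\ \text{ for }\rho^2\leq|y|\leq\rho,
\]
and set $\psi_\rho=1$ on the rest of $M$. Since $n\geq2$,
\[
 \int_M|\nabla\psi_\rho|^2\,dv\leq\frac{c}{(\log\rho)^2}\int_{\rho^2}^\rho\tau^{n-3}\,d\tau\leq\frac c{\log(1/\rho)}
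\]
with $c$ independent of $\rho$. So for each smooth $w$ on $M$ we have $\psi_\rho w\to w$ in $L^2(\p M)$ and $\nabla(\psi_\rho w)\to\nabla w$ in $L^2(M)$ as $\rho\to0$. Apply this to a basis of $V_k(M)$. For small $\rho$ the space $\psi_\rho V_k(M)$ is then admissible in \eqref{eq:minmax}, and the maximum $\Lambda_\rho$ of the Rayleigh quotient on it tends to $\sigma_k(M)$ as $\rho\to0$.

When $(n+1)\e<\rho^2$, the functions in this space vanish near $D_\e$. They extend by zero to $M_\e$ with the same energy and the same boundary integral, so $\sigma_k(M_\e)\leq\Lambda_\rho$. Letting first $\e\to0$ and then $\rho\to0$ gives \eqref{eq:upper}.
\end{proof}

The two ends of a neck were never required to lie on different components of $M$. The proof therefore also covers the gluing of a manifold to itself along its boundary, which is treated in \cite[Section 4]{FS} as well.

\section{Other necks and interior gluing}

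\subsection{Necks of any fixed shape}
The special shape of $T$ served to make the coefficient of the integral over $\e D$ in Lemma \ref{lem:neck} equal to one. If we allow the Poincar\'e inequality and the Sobolev trace theorem, any constant coefficient will do. When the boundary is only Lipschitz, \eqref{eq:minmax} holds with $H^1$ functions in place of Lipschitz ones, and $V_k(Y)\subset H^1(Y)$.

\begin{proposition}
Let $W'\supset\{|t|\geq1\}$ be the closure of a connected Lipschitz domain in $\R^n$, and suppose that $T'=W'\cap\{|t|<1\}$ is bounded. If $M_\e$ is constructed as in Section \ref{sec:construction} with $T'$ in place of $T$, then \eqref{eq:limits} holds.
\end{proposition}

\begin{proof}
Choose $R$ so that the closure of $T'$ lies in $\{r<R\}$. The proofs of the first limit and of \eqref{eq:upper} apply with $R$ in place of $n+1$.

The interior $\Omega$ of $W'\cap\{r\leq R+1,\ |t|\leq2\}$ is a bounded connected Lipschitz domain, and $\p\Omega$ contains $A=\{R<r<R+1,\ t=1\}$. If $\bar u$ is the mean of $u$ on $\Omega$, the trace and Poincar\'e inequalities give $\int_{\p\Omega}(u-\bar u)^2\leq c\int_\Omega|\nabla u|^2$. Also $|A|\bar u^2\leq2\int_Au^2+2\int_A(u-\bar u)^2$. Combining these and scaling, we obtain at each neck
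\[
 \int_{\e\p\Omega}u^2\,da\leq c\int_{\e A}u^2\,da+c\e\int_{\e\Omega}|\nabla u|^2\,dv,
\]
where $c$ denotes constants independent of $u$ and $\e$. Now $\e A\subset\p M$. H\"older's inequality and the trace embedding $H^1(M)\to L^q(\p M)$, with $q=2n/(n-1)$, give
\[
 \int_{\e A}u^2\,da\leq|\e A|^{1/n}\|u\|^2_{L^q(\p M)}
 \leq c\sqrt\e\,\Big(\int_{\p M}u^2\,da+\int_M|\nabla u|^2\,dv\Big).
\]
The copies of $\e\p\Omega$ cover $\p M_\e\setminus\p M$. Hence, with $\delta=c\sqrt\e$,
\[
 \int_{\p M_\e}u^2\,da\leq(1+\delta)\int_{\p M}u^2\,da+\delta\int_{M_\e}|\nabla u|^2\,dv
\]
for all $u\in H^1(M_\e)$. By \eqref{eq:upper}, $\sigma=\sigma_k(M_\e)$ stays bounded, so $\delta\sigma\to0$. Every $u\in V_k(M_\e)$ satisfies $(1-\delta\sigma)\int_{\p M_\e}u^2\leq(1+\delta)\int_{\p M}u^2$. Restricting this space to $M$ therefore gives $\sigma_k(M)\leq(1+\delta)\sigma/(1-\delta\sigma)$ for small $\e$, which completes the proof.
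\end{proof}

\subsection{Gluing at interior points}
Here $M$ is no longer contained in $M_\e$, so functions must be extended across $B_\e$. We do this from a shell which carries little energy. The device goes back to De Giorgi; compare the joining lemma of N. Ansini and A. Braides \cite{AB}.

\begin{proof}[Proof of Theorem \ref{thm:interior}]
Define $\psi_\rho$ as before, using the interior charts. For $\e<\rho^2$ the functions in $\psi_\rho V_k(M)$ extend by zero from $M\setminus B_\e$ to $M_\e$, so \eqref{eq:upper} holds.

For the opposite inequality, put $\sigma=\sigma_k(M_\e)$ and let $u_0,\ldots,u_k$ be a basis of $V_k(M_\e)$ which is orthonormal on $\p M$. Take the charts to be disjoint balls of radius $r_0$, and let $m=\lfloor\log_2(r_0/\e)\rfloor$. The sets $B_{2^j\e}\setminus B_{2^{j-1}\e}$, $1\leq j\leq m$, are disjoint. So one of them, say $S=B_{2\rho}\setminus B_\rho$, satisfies
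\[
 \sum_{i=0}^k\int_S|\nabla u_i|^2\,dv\leq\frac{(k+1)\sigma}m.
\]
By the Cauchy--Schwarz inequality, $\int_S|\nabla u|^2\,dv\leq(k+1)\sigma/m$ for every $u\in V_k(M_\e)$ with $\int_{\p M}u^2\,da=1$.

Define $\tilde u$ on $M$ to be $u$ outside $B_{2\rho}$. On each ball of $B_{2\rho}$ set
\[
 \tilde u=\bar u+\eta\,(u-\bar u),\qquad\eta=\max\{0,\ |y|/\rho-1\},
\]
where $\bar u$ is the mean of $u$ over the corresponding shell $S'$ of $S$, and $\tilde u=\bar u$ where $\eta=0$. The map $u\mapsto\tilde u$ is linear and preserves boundary values. Since $n\geq2$, the shell $S'$ is connected, and the scaled Poincar\'e inequality gives $\int_{S'}(u-\bar u)^2\leq c\rho^2\int_{S'}|\nabla u|^2$. Therefore, for $u$ normalized as above,
\[
 \int_M|\nabla\tilde u|^2\,dv\leq\sigma+c\int_S|\nabla u|^2\,dv\leq\Big(1+\frac{c(k+1)}m\Big)\sigma.
\]
By \eqref{eq:minmax} the right-hand side is an upper bound for $\sigma_k(M)$. Since $m\to\infty$ as $\e\to0$, the theorem follows.
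\end{proof}

\end{document}
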